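\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{Edge- and vertex-reinforced random walks with sub-linear reinforcement: growth of the range on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reinforced random walk with reciprocally summable weights gets trapped. We study the opposite regime and ask how fast the range must grow. The answer is controlled by the isoperimetry of the graph, whatever the strength of the reinforcement.

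For edge reinforcement with non-decreasing weights $w(k)\asymp k^\alpha$, $0\le\alpha<1$, on a graph of bounded degree and isoperimetric dimension $d\ge2$, such as $\Z^d$, the range after $n$ steps is at least of order $n^{d(1-\alpha)/(d(1-\alpha)+1)}$. On non-amenable graphs it is of order $n$. On $\Z^d$ the bound is attained in the limit of strong reinforcement. The case of once-reinforcement on $\Z^d$ is a recent theorem of Bou-Rabee and Peres.

For vertex reinforcement with $\alpha<1/2$ the same lower bounds hold with $2\alpha$ in place of $\alpha$. Both results come from a pathwise estimate, valid for every walk that raises the conductances along its path, on the error that reinforcement causes in Green's identity. We do not prove a matching upper bound on $\Z^d$ at fixed reinforcement strength.
\end{abstract}

\noindent\textbf{AMS subject classification:} 60K35, 60G50, 60J10

\smallskip
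\noindent\textit{Key words and phrases:} edge-reinforced random walk, vertex-reinforced random walk, sub-linear (weak) reinforcement, range, isoperimetric inequality, Rayleigh monotonicity

\section{Introduction}

Throughout, $\GG$ is an infinite connected graph with all degrees at most $D$, and $v_0$ is a fixed vertex. For a finite set $S$ of vertices, $\partial S$ is the set of edges with exactly one endpoint in $S$. We assume that for some $d\in[2,\infty]$ and $\iota>0$,
\begin{equation}\label{iso}
|\partial S|\ge\iota\,|S|^{1-1/d}\qquad\text{for all finite non-empty }S,
\end{equation}
where $1/\infty=0$. If $d=2$ we also assume that the ball of radius $r\ge1$ around $v_0$ has at most $Kr^K$ vertices, for some $K$. These assumptions hold for $\Z^d$. For $2<d<\infty$ they hold for every Cayley graph whose balls grow at least like $r^d$ \cite{CSC}. The case $d=\infty$ is that of non-amenable graphs.

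For a nearest-neighbour path $(I_n)_{n\ge0}$ with $I_0=v_0$, put
\[
R_n=\{I_0,\dots,I_n\},\qquad T_N=\inf\{n:|R_n|=N\},\qquad \FF_n=\sigma(I_0,\dots,I_n).
\]
Let $X_n^e$ be the number of traversals of the edge $e$ in the first $n$ steps, and let $X_n^v$ be the number of these steps that end at the vertex $v$. The weight function $w:\{0,1,\dots\}\to(0,\infty)$ is always non-decreasing and normalized by $w(0)=1$. A common initial count $\ell_0$ is covered by passing to $w(\ell_0+\cdot)/w(\ell_0)$.

\subsection{Edge-reinforced random walk}

The edge-reinforced random walk (ERRW) chooses among the edges at its current position according to their traversal counts. On $\{I_n=u\}$, for $v\sim u$,
\[
\bP(I_{n+1}=v\mid\FF_n)=\frac{w(X_n^{\{u,v\}})}{\sum_{y\sim u}w(X_n^{\{u,y\}})}.
\]
If $w$ is constant on $\{1,2,\dots\}$, this is the once-reinforced walk of Davis \cite{Davis}.

\subsection{Vertex-reinforced random walk}

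The vertex-reinforced random walk (VRRW) uses the counts of the neighbouring vertices instead. On $\{I_n=u\}$, for $v\sim u$,
\[
\bP(I_{n+1}=v\mid\FF_n)=\frac{w(X_n^{v})}{\sum_{y\sim u}w(X_n^{y})}.
\]

\subsection{Main results}

Constants $C,c,\eta>0$ may change from line to line. They depend only on $D,d,\iota,K$, on the exponents in the statement, and on the number $\kappa$ in \eqref{poly}.

\subsubsection{Edge-reinforced random walk}

Put $W(m)=\sum_{k<m}1/w(k)$. If $W(\infty)<\infty$, then ERRW on a graph of bounded degree ends up on a single edge. This was conjectured by Sellke \cite{Sellke}, proved for a class containing the monotone weights by Limic and Tarr\`es \cite{LT}, and proved for all weights by Cotar and Thacker \cite{CT}. Our first result shows that the same sum governs the walk when it diverges.

\begin{theorem}\label{general}
For ERRW with any non-decreasing weight function, and all $N\ge2$,
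\[
\bE\sum_e W(X^e_{T_N})^2\le C\,N^{1+2/d}.
\]
The constant does not depend on $w$. On $\{T_N=\infty\}$, $X^e_{T_N}$ means $\lim_nX_n^e$.
\end{theorem}

We are mainly interested in weights with
\begin{equation}\label{poly}
\kappa(1+k)^\alpha\le w(k)\le a(1+k)^\alpha\qquad\text{for all }k\ge0.
\end{equation}
The number $a\ge1$ measures the strength of the reinforcement and may be arbitrarily large.

\begin{theorem}\label{edge}
Consider ERRW with $w$ satisfying \eqref{poly} for some $0\le\alpha<1$. Put
\[
p=\frac1{1-\alpha},\qquad \nu=\frac1{1+p/d}.
\]
\begin{itemize}
\item[(a)] If $d<\infty$, then $\bE[T_N^\nu]\le Ca^{p\nu}N$ for all $N\ge2$. Moreover, for all $n\ge1$ and $\delta>0$,
\[
\bP\big(|R_n|\le\delta\,(n/a^p)^\nu\big)\le C\delta,\qquad \bE|R_n|\ge c\,(n/a^p)^\nu .
\]
\item[(b)] If $d=\infty$, the same holds, with $\nu=1$ and with constants that also depend on $a$. In particular, on every non-amenable graph of bounded degree, $\bE|R_n|$ is of order $n$.
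\item[(c)] Almost surely $|R_n|\ge n^\nu/\log^2n$ for all large $n$. If $d=2$, or if $d<\infty$ and $p\le2$, then almost surely $\liminf_n|R_n|/(n/a^p)^\nu\ge c$.
\end{itemize}
The lower bound in \eqref{poly} is needed only when $p>2$ and $d>2$.
\end{theorem}

The exponent $\nu$ is that of a walk which fills out a ball. If the ball has radius $r$, a typical edge in it should have $W(X^e)\approx r$, hence $X^e\approx(ar)^p$, so that $n\approx a^pr^{d+p}$. For $d=1$ the formula gives $(1-\alpha)/(2-\alpha)$, the scaling exponent found by T\'oth \cite{Toth} on $\Z$. The next result shows that neither the power of $N$ nor the power of $a$ in Theorem \ref{edge}(a) can be lowered while the other is kept.

\begin{proposition}\label{sharp}
Let $\GG=\Z^d$, $d\ge2$, and let $w(k)=ak^\alpha$ for $k\ge1$, where $0\le\alpha<1$. There is $c>0$ such that
\[
\lim_{N\to\infty}\ \liminf_{a\to\infty}\ \bP\big(T_N\ge c\,a^pN^{1/\nu}\big)=1 .
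\]
\end{proposition}

The restriction $\alpha<1$ in Theorem \ref{edge}(b) is also necessary. For $w(k)=1+ak$ with $a$ large, ERRW on any graph of bounded degree is a mixture of positive recurrent Markov chains \cite{ACK,ST}, and then $|R_n|=o(n)$.

We now compare with earlier work. For the once-reinforced walk on $\Z^d$ with strong reinforcement, a range of order $n^{d/(d+1)}$ was predicted in \cite{OBHB,Beffara}. Collevecchio and Tarr\`es \cite{CoT} proved a lower bound with exponent $d/(d+2)$, and also transience on non-amenable graphs when the reinforcement is small. Bou-Rabee and Peres \cite{BP} then proved the lower bound with exponent $d/(d+1)$, together with its sharp dependence on the reinforcement parameter. The case $\alpha=0$ of Theorem \ref{edge} recovers their bounds in expectation and almost surely, though not their stretched-exponential tail. Their proof uses the fact that the once-reinforced walk is a simple random walk on the set of sites whose edges have all been crossed. For unbounded $w$ there is no such set, since every weight in the range keeps changing. To our knowledge, Theorem \ref{edge} is the first bound with the exponent $\nu$ for unbounded sub-linear weights in dimension two or more.

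\begin{remark}
The natural conjecture is that for fixed large $a$ the walk on $\Z^d$ is recurrent and $|R_n|$ is of order exactly $n^\nu$. We prove only the lower half of this. Proposition \ref{sharp} lets $a\to\infty$ first, and says nothing about recurrence. Some largeness of $a$ is needed in general, because the once-reinforced walk with small reinforcement is transient and diffusive in high dimensions \cite{EK}.
\end{remark}

\subsubsection{Vertex-reinforced random walk}

\begin{theorem}\label{vertex}
Consider VRRW with $w$ satisfying \eqref{poly} for some $0\le\alpha<1/2$. All conclusions of Theorem \ref{edge} hold with $p=1/(1-2\alpha)$ and with $a^2$ in place of $a$. In particular, the expected range is at least of order
\[
n^{d(1-2\alpha)/(d(1-2\alpha)+1)}
\]
on $\Z^d$, and is of order $n$ on every non-amenable graph of bounded degree.
\end{theorem}

The case $\alpha=0$ includes once-reinforcement of sites, the model for which the prediction in \cite{OBHB} was made. On $\Z$, recurrence of VRRW with $\alpha<1/2$ was proved by Chen and Kozma \cite{CK} and by Singh \cite{Singh}.

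\subsubsection{Strategy of the proof}

Both walks move in an electrical network whose conductances increase along the path. For fixed conductances, Green's identity writes the local time as a martingale plus two Green functions. For changing conductances there is an extra term $A_n$, which records the changes of the Green function at the walker's position.

The main observation is that the Dirichlet energy of $A_n$ is at most $D|R_n|$, for every path and every reinforcement rule (Lemma \ref{rayleigh}). The reason is that the total decrease in the resistance of an edge is at most $1$, no matter how often the edge is reinforced. The isoperimetric inequality then bounds the second moment of the local time, which is enough when $p\le2$ or $d=2$. Otherwise we need higher moments. These come from a second pathwise estimate (Lemma \ref{circ}), which bounds the circulation that reinforcement can create around the cycles of the graph.

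Martingales built from the voltages of the current network were used for the once-reinforced walk on $\Z\times\Gamma$ by Kious, Schapira and Singh \cite{KSS}. A telescoping sum combined with the Cauchy--Schwarz inequality is also the central step of \cite{BP}, where it is applied to exit times from growing sets. For deterministic increasing conductances see Li and Park \cite{LP} and Moumeni \cite{Mou}; the latter also relies on Rayleigh monotonicity. Our conductances are chosen by the walk, so we need estimates that hold path by path.

\medskip
Section \ref{mono} contains the estimates for general walks with non-decreasing conductances. In Section \ref{reinf} we deduce the three theorems and prove Proposition \ref{sharp}. Two standard inequalities are proved in the Appendix.

\section{Walks with non-decreasing conductances on general graphs}\label{mono}

In this section $(I_n)$ is any walk with $\FF_n$-measurable edge conductances $c_n$ such that
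\begin{itemize}
\item[(i)] $c_0\equiv1$ and $c_{n+1}\ge c_n$, and $c_n(e)=1$ unless $e$ has an endpoint in $R_n$;
\item[(ii)] $\bP(I_{n+1}=y\mid\FF_n)=c_n(\{I_n,y\})/c_n(I_n)$ for $y\sim I_n$, where $c_n(x)=\sum_{e\ni x}c_n(e)$.
\end{itemize}
For ERRW take $c_n(e)=w(X_n^e)$. For VRRW take $c_n(\{x,y\})=w(X_n^x)w(X_n^y)$.

We write $\Delta u_k=u_{k+1}-u_k$ for any sequence $(u_k)$. Define the \emph{local time} $\ell_n$ by
\[
\ell_0=0,\qquad\Delta\ell_k=\delta_{I_k}/c_k(I_k).
\]
Fix $N\ge2$ and $n_0\ge1$, and let $T=T_N\wedge n_0$. No bound will depend on $n_0$. Its only role is to ensure that every random variable below takes finitely many values.

Call an edge \emph{touched} if it has an endpoint in $R_T$. There are at most $DN$ touched edges. Put
\[
r_k(e)=\frac1{c_k(e)}-\frac1{c_{k+1}(e)},\qquad r_k=\sum_er_k(e),\qquad s_k=\sum_e\sqrt{c_k(e)}\,r_k(e).
\]
For $u\le v$ we have $\sqrt u\,(1/u-1/v)\le2(u^{-1/2}-v^{-1/2})$. Telescoping on each touched edge therefore gives
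\begin{equation}\label{budget}
\sum_{k<T}r_k\le DN,\qquad\sum_{k<T}s_k\le2DN .
\end{equation}

\subsection{Decomposition of the local time}

Let $B$ be the ball of radius $N$ around $v_0$. It contains $R_T$ and all its neighbours. Functions on vertices are taken to vanish outside $B$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_q$ refer to counting measure. Orient each edge arbitrarily. For $e=(x,y)$ put $\nabla f(e)=f(x)-f(y)$, and let
\[
\EE_k(f,h)=\sum_ec_k(e)\nabla f(e)\nabla h(e)=\langle f,L_kh\rangle,\qquad G_k=L_k^{-1}.
\]
Here $L_k$ is the Laplacian of the $k$th network with zero boundary values outside $B$. For a bilinear form $Q$ we write $Q(f)=Q(f,f)$.

We use the following standard facts \cite[Chapters 2 and 3]{LyP}. The matrices $G_k$ decrease in $k$ as quadratic forms, and
\[
0\le G_k(x,y)\le G_k(x,x)=\EE_k(G_k\delta_x)\le\Gamma:=\max_xG_0(x,x).
\]
The flow $c_k\nabla G_k\delta_x$ is the unit current from $x$ to $B^c$. It is at most $1$ in absolute value on every edge, and it has the least energy among unit flows from $x$ to $B^c$ (Thomson's principle). Since $G_0(x,x)=\sup_ff(x)^2/\EE_0(f)$, Lemma \ref{sobolev} gives
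\begin{equation}\label{Gamma}
\Gamma\le C\ \text{ if }d>2,\qquad\Gamma\le CN^{1/9}\ \text{ if }d=2 .
\end{equation}
For $d=2$ we used \eqref{sob2} with a large exponent, together with $|B|\le KN^K$.

Set
\[
g_k=G_k\delta_{I_k},\qquad g_k'=G_k\delta_{I_{k+1}},\qquad U_k=g_k'-g_k .
\]
For $k<T$, property (ii) gives $\bE[\delta_{I_{k+1}}-\delta_{I_k}\mid\FF_k]=-L_k\Delta\ell_k$, so
\begin{equation}\label{drift}
\bE[U_k\mid\FF_k]=-\Delta\ell_k .
\end{equation}
Define $M_0=A_0=0$ and
\[
\Delta M_k=U_k+\Delta\ell_k,\qquad\Delta A_k=g_{k+1}-g_k'=-(G_k-G_{k+1})\delta_{I_{k+1}} .
\]
Then $(M_{n\wedge T})$ is a martingale, and for $n\le T$,
\begin{equation}\label{dec}
\ell_n=g_0-g_n+M_n+A_n .
\end{equation}

\begin{lemma}\label{rayleigh}
For every path of the walk, every function $\rho$ on $B$ and every $m\le T$,
\begin{equation}\label{tv}
\sum_{k=m}^{T-1}|\langle\rho,\Delta A_k\rangle|\le\big(DN\,\langle\rho,G_m\rho\rangle\big)^{1/2}.
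\end{equation}
Moreover, $\EE_0(A_T)\le DN$, and $\EE_k(\Delta A_k)\le s_k^2$ for $k<T$.
\end{lemma}

\begin{proof}
Let $x=I_{k+1}$ and $H_k=G_k-G_{k+1}$, and let $j=c_{k+1}\nabla g_{k+1}$. Thomson's principle and $|j|\le1$ give
\[
G_k(x,x)\le\sum_e\frac{j(e)^2}{c_k(e)}=G_{k+1}(x,x)+\sum_ej(e)^2r_k(e)\le G_{k+1}(x,x)+r_k .
\]
So $H_k(x,x)\le r_k$. As $H_k$ is positive semi-definite,
\[
|\langle\rho,\Delta A_k\rangle|=|\langle\rho,H_k\delta_x\rangle|\le\langle\rho,H_k\rho\rangle^{1/2}\,r_k^{1/2}.
\]
Sum over $k$ and apply Cauchy--Schwarz. The sum of the $H_k$ telescopes and the sum of the $r_k$ is bounded by \eqref{budget}, which proves \eqref{tv}.

Since \eqref{tv} is deterministic, we may take $m=0$ and $\rho=L_0A_T$. This gives $\EE_0(A_T)\le(DN\,\EE_0(A_T))^{1/2}$, the second claim.

For any $f$ we have $\EE_k(g_k',f)=f(x)=\EE_{k+1}(g_{k+1},f)$. Hence
\[
\EE_k(\Delta A_k,f)=-\sum_e(c_{k+1}-c_k)\nabla g_{k+1}\nabla f=-\sum_ec_k(e)r_k(e)j(e)\nabla f(e).
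\]
The right side is at most $s_k\max_e\sqrt{c_k(e)}\,|\nabla f(e)|\le s_k\EE_k(f)^{1/2}$. Take $f=\Delta A_k$.
\end{proof}

The next lemma bounds the martingale term.

\begin{lemma}\label{noise}
Let $Q$ be a deterministic, symmetric, positive semi-definite form, and let $\sigma\le T$ be a stopping time. Then
\[
\bE\big[Q(M_T-M_\sigma)\mid\FF_\sigma\big]\le\bE\Big[Q(g_T)+2\sum_{k=\sigma}^{T-1}\big(Q(g_k,\Delta\ell_k)+|Q(g_k',\Delta A_k)|\big)\,\Big|\,\FF_\sigma\Big].
\]
\end{lemma}

\begin{proof}
We have $Q(g_k')=Q(g_k)+2Q(g_k,U_k)+Q(U_k)$ and $Q(g_{k+1})\ge Q(g_k')+2Q(g_k',\Delta A_k)$. Therefore
\[
Q(U_k)\le Q(g_{k+1})-Q(g_k)-2Q(g_k,U_k)+2|Q(g_k',\Delta A_k)| .
\]
Take conditional expectations, use \eqref{drift}, and sum over $k$. The martingale increments are orthogonal, and $\bE[Q(\Delta M_k)\mid\FF_k]\le\bE[Q(U_k)\mid\FF_k]$, so the claim follows.
\end{proof}

\subsection{Bounds for the local time}

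\begin{proposition}\label{ltwo}
Let $q=2$ if $d>2$, and let $q\ge2$ be arbitrary if $d=2$. Then
\[
\bE\|\ell_T\|_q^q\le CN^{1+q/d}.
\]
If $d<\infty$, then also $\bP(\|\ell_T\|_q^q>CN^{1+q/d})\le CN^{-\eta}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the case $d=2$.} Fix $x\in B$ and a stopping time $\sigma\le T$. Put $b=\Gamma+(DN\Gamma)^{1/2}$. By \eqref{dec} and \eqref{tv} with $\rho=\delta_x$,
\[
\bE[\ell_T(x)-\ell_\sigma(x)\mid\FF_\sigma]\le b .
\]
Lemma \ref{noise} with $Q(f)=f(x)^2$, together with \eqref{tv} and \eqref{Gamma}, now gives
\[
\bE\big[(M_T(x)-M_\sigma(x))^2\mid\FF_\sigma\big]\le5\Gamma b\le CN^{2/3}.
\]
Also $|\Delta M_k(x)|\le2\Gamma$. So Lemma \ref{bmo} applies with $v=CN^{1/3}$. Put $\mu=\|\ell_T-A_T\|_\infty$, which is at most $\Gamma+\max_x|M_T(x)|$. A union bound over $B$ yields
\[
\bE\mu^q\le CN^{q/2},\qquad\bP(\mu>\sqrt N)\le C/N .
\]
Since $\ell_T$ vanishes outside $R_T$, so does $(|A_T|-\mu)_+$. On $R_T$ we have $\ell_T\le(|A_T|-\mu)_++2\mu$. By \eqref{sob2} and Lemma \ref{rayleigh},
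\[
\|\ell_T\|_q\le CN^{1/q}\big(\EE_0(A_T)^{1/2}+\mu\big)\le CN^{1/q}(\sqrt N+\mu).
\]
Both claims follow.

\medskip
\textbf{Step 2: a suitable norm for $d>2$.} Let $\lambda=N^{1/d}$ and $P=(1+\lambda^2L_0)^{-1}$. Define
\[
Q(f)=\min_u\big\{\EE_0(u)+\lambda^{-2}\|f-u\|_2^2\big\}=\lambda^{-2}\langle f,f-Pf\rangle ,
\]
where the minimum is attained at $u=Pf$. Clearly $Q\le\EE_0\le\EE_k$. The matrix $P$ has non-negative entries, so
\begin{equation}\label{pos}
Q(f,h)\le\lambda^{-2}\langle f,h\rangle\qquad\text{for }f,h\ge0 .
\end{equation}

We claim that if $f$ is supported on at most $N$ vertices, then
\begin{equation}\label{coer}
\|f\|_2^2\le C\lambda^2Q(f).
\end{equation}
Write $f=u+h$ and put $t=\|h\|_2/\sqrt N$. The set $\{|u|>t\}$ is contained in $\operatorname{supp}f\cup\{|h|>t\}$, which has at most $2N$ elements. By \eqref{sob2}, $\|(|u|-t)_+\|_2\le C\lambda\,\EE_0(u)^{1/2}$. Since $|f|\le(|u|-t)_++t+|h|$ on $\operatorname{supp}f$, we get
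\[
\|f\|_2\le C\lambda\,\EE_0(u)^{1/2}+2\|h\|_2 ,
\]
and \eqref{coer} follows.

Next, every $g=G_k\delta_x$ satisfies $Q(g)\le\varepsilon$, where $\varepsilon=C$ if $d=\infty$ and $\varepsilon=CN^{-\eta}$ if $d<\infty$. For $d=\infty$ this is \eqref{Gamma}. For $d<\infty$ put $s=2d/(d-2)$, so that $\|g\|_s\le C$ by \eqref{sob1} and \eqref{Gamma}. For $t>0$ we have
\[
\EE_0(g\wedge t)\le\EE_k(g,g\wedge t)\le t,\qquad\|(g-t)_+\|_2^2\le t^{2-s}\|g\|_s^s .
\]
Thus $Q(g)\le t+C\lambda^{-2}t^{2-s}$. Choose $t=\lambda^{-2/(s-1)}$.

\medskip
\textbf{Step 3: conclusion for $d>2$.} By Lemma \ref{rayleigh}, $|Q(g_k',\Delta A_k)|\le\sqrt\varepsilon\,s_k$. By \eqref{pos}, $Q(g_k,\Delta\ell_k)\le\Gamma\lambda^{-2}\|\Delta\ell_k\|_1$. So \eqref{dec}, \eqref{budget} and Lemma \ref{noise} give
\begin{equation}\label{small}
\bE\,Q(\ell_T-A_T)\le C\big(\sqrt\varepsilon\,N+\lambda^{-2}\,\bE\|\ell_T\|_1\big).
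\end{equation}
Since $Q(A_T)\le\EE_0(A_T)\le DN$, \eqref{coer} gives
\begin{equation}\label{close}
\|\ell_T\|_2^2\le C\lambda^2\big(N+Q(\ell_T-A_T)\big).
\end{equation}
Combining these with $\|\ell_T\|_1\le\sqrt N\,\|\ell_T\|_2$, we obtain
\[
\bE\|\ell_T\|_2^2\le C\lambda^2N+C\big(N\,\bE\|\ell_T\|_2^2\big)^{1/2}.
\]
Hence $\bE\|\ell_T\|_2^2\le C\lambda^2N$. If $d<\infty$, the right side of \eqref{small} is then at most $C(\sqrt\varepsilon+\lambda^{-1})N\le CN^{1-\eta}$. The probability bound follows from \eqref{close} and Markov's inequality.
\end{proof}

\subsection{Circulation and higher moments}

Let $\theta_n(e)$ be the number of traversals of $e$ along its orientation in the first $n$ steps, minus the number against it. Consider the unit currents
\[
j_k=c_k\nabla g_k,\qquad j_k'=c_k\nabla g_k' .
\]
By (ii) and \eqref{drift}, for $k<T$,
\begin{equation}\label{fdrift}
\bE[\Delta\theta_k\mid\FF_k]=c_k\nabla\Delta\ell_k=-\bE[j_k'-j_k\mid\FF_k].
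\end{equation}
Define $Y_0=Z_0=0$ and
\[
\Delta Y_k=\Delta\theta_k+j_k'-j_k,\qquad\Delta Z_k=j_{k+1}-j_k' .
\]
Then $(Y_{n\wedge T})$ is a martingale, and
\begin{equation}\label{fdec}
\theta_n=Y_n+Z_n+j_0-j_n,\qquad|j_0-j_n|\le2 .
\end{equation}
Both $j_{k+1}$ and $j_k'$ are unit flows from $I_{k+1}$ to $B^c$. So $\Delta Z_k$ and $Z_k$ have zero divergence in $B$. We think of $Z$ as the circulation created by reinforcement.

For flows, write $(\varphi,\psi)_k=\sum_e\varphi(e)\psi(e)/c_k(e)$ and $|\varphi|_k^2=(\varphi,\varphi)_k$. For each edge define
\[
\mu_k(e)=r_k(e)\quad(k<T),\qquad\mu_T(e)=1/c_T(e).
\]
These weights satisfy $\sum_{k=i}^T\mu_k(e)=1/c_i(e)\le1$.

\begin{lemma}\label{circ}
For every path of the walk,
\[
\sum_e\sum_{k\le T}\mu_k(e)Z_k(e)^2\le8DN,\qquad\text{and}\qquad|\Delta Z_k|_k\le s_k\quad(k<T).
\]
\end{lemma}

\begin{proof}
A flow $\varphi$ with zero divergence in $B$ is orthogonal to gradients, so
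\[
(\varphi,j_{k+1})_{k+1}=0=(\varphi,j_k')_k .
\]
Hence $(\varphi,\Delta Z_k)_{k+1}=\sum_e\varphi(e)j_k'(e)r_k(e)$. Take $\varphi=2Z_k+\Delta Z_k$, and use $|j_k'|\le1$ and $|\Delta Z_k|\le2$:
\[
|Z_{k+1}|_{k+1}^2-|Z_k|_k^2=\sum_er_k(e)\big(-Z_k^2+(2Z_k+\Delta Z_k)j_k'\big)(e)\le\sum_er_k(e)\big(4-\tfrac12Z_k(e)^2\big).
\]
Summing over $k<T$ and using \eqref{budget} proves the first claim. The same two orthogonality relations, with $\varphi=\Delta Z_k$, give
\[
|\Delta Z_k|_k^2=(\Delta Z_k,j_{k+1})_k=\sum_e\Delta Z_k(e)j_{k+1}(e)r_k(e)\le s_k\,|\Delta Z_k|_k .\qedhere
\]
\end{proof}

\begin{proposition}\label{lp}
Let $d>2$. Suppose that $c_k(e)\ge\kappa(1+X_k^e)^\gamma$ for all $k$ and $e$, where $1/2<\gamma<1$. Put $p=1/(1-\gamma)$. Then
\[
\bE\|\nabla\ell_T\|_q^q\le CN\quad(2\le q<p),\qquad\bE\|\nabla\ell_T\|_p^p\le C\big(N+\sqrt{N\,\bE T}\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction to $\theta$.} By \eqref{fdrift},
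\[
\chi_n(e)=\sum_{k<n}\frac{\Delta\theta_k(e)}{c_k(e)}-\nabla\ell_n(e)
\]
is a martingale with increments at most $2$ in absolute value. It vanishes until the walk first visits an endpoint of $e$. The conditional variance of its remaining increments is always at most $\kappa^{-2}\sum_{i\ge0}(1+i)^{-2\gamma}<\infty$. Apply Lemma \ref{bmo} conditionally from that first visit. This gives $\bE|\chi_T(e)|^q\le C\,\bP(e\text{ is touched})$, and so
\[
\bE\|\chi_T\|_q^q\le CN\qquad\text{for every }q\ge2 .
\]
Summation by parts shows that
\[
\sum_{k<T}\frac{\Delta\theta_k(e)}{c_k(e)}=\frac{\theta_T(e)}{c_T(e)}+\sum_{k<T}r_k(e)\theta_{k+1}(e).
\]
For $i\ge0$ let
\[
J_i(e)=\{k\le T:2^i\le c_k(e)<2^{i+1}\},\qquad b_i(e)=\sum_{k\in J_i(e)}\mu_k(e)|\theta_k(e)| .
\]
Since $|\theta_{k+1}|\le|\theta_k|+1$, we obtain
\begin{equation}\label{split}
|\nabla\ell_T(e)|\le\1_{\{e\text{ touched}\}}+|\chi_T(e)|+\sum_{i\ge0}b_i(e).
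\end{equation}
Put $m_i=(2^{i+1}/\kappa)^{1/\gamma}$ and $h_i=2^{-i}m_i$. Then $h_i$ grows geometrically, and $m_i$ is comparable to $h_i^p$. For $k\in J_i(e)$ we have $|\theta_k(e)|\le X_k^e\le m_i$, and the $\mu$-mass of $J_i(e)$ is at most $2^{-i}$. Thus
\begin{equation}\label{sup}
b_i(e)\le h_i .
\end{equation}

\textbf{Step 2: the martingale $Y$.} Fix $i$, and let $\sigma_e=T\wedge\inf\{k:c_k(e)\ge2^{i+1}\}$. Note that $X^e_{\sigma_e}\le m_i\wedge X_T^e$. On a fixed edge, as in Lemma \ref{noise},
\[
(j_k'-j_k)^2\le j_{k+1}^2-j_k^2+2|j_k'\,\Delta Z_k|-2j_k(j_k'-j_k).
\]
By \eqref{fdrift}, the conditional mean of the last term is $2j_k\,\bE[\Delta\theta_k\mid\FF_k]\le2\,\bE[\Delta X_k^e\mid\FF_k]$. Also $(\Delta Y_k)^2\le2\Delta X_k^e+2(j_k'-j_k)^2$. Hence
\[
\bE\,Y_{\sigma_e}(e)^2\le6\,\bE[m_i\wedge X_T^e]+2\,\bE\,j_{\sigma_e}(e)^2+4\,\bE\sum_{k<\sigma_e}|j_k'(e)\,\Delta Z_k(e)| .
\]
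We sum this over $e$. An untouched edge has $\sigma_e=T$ and $c_T(e)=1$, so
\[
\sum_ej_{\sigma_e}(e)^2\le DN+|j_T|_T^2\le DN+\Gamma .
\]
If $k<\sigma_e$ then $c_k(e)<2^{i+1}$. So by Cauchy--Schwarz, Lemma \ref{circ} and \eqref{budget},
\[
\sum_e\sum_{k<\sigma_e}|j_k'(e)\,\Delta Z_k(e)|\le2^{i+1}\sum_{k<T}|j_k'|_k\,|\Delta Z_k|_k\le2^{i+2}\sqrt\Gamma\,DN .
\]
As $\Gamma\le C$, Doob's inequality gives
\begin{equation}\label{Ybound}
\sum_e\bE\max_{k\le\sigma_e}Y_k(e)^2\le C\,2^iN+C\,\bE\sum_em_i\wedge X_T^e .
\end{equation}

\textbf{Step 3: summing over $i$.} Only touched edges have $b_i(e)\ne0$. By Cauchy--Schwarz and \eqref{fdec},
\[
b_i(e)^2\le3\cdot2^{-i}\sum_{k\in J_i(e)}\mu_k(e)\big(Y_k(e)^2+Z_k(e)^2+4\big).
\]
Lemma \ref{circ} and \eqref{Ybound} therefore give
\[
\bE\|b_i\|_2^2\le C\,2^{-i}N+C\,4^{-i}\,\bE\sum_em_i\wedge X_T^e .
\]
Multiply by $h_i^{q-2}$ and use \eqref{sup} and $2^{-i}=h_i/m_i$. For $2\le q\le p$ this gives
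\[
\bE\|b_i\|_q^q\le C\,h_i^{q-p}\Big(\frac N{h_i}+\frac1{m_i}\,\bE\sum_em_i\wedge X_T^e\Big).
\]
If $q<p$, the right side is at most $Ch_i^{q-p}N$. If $q=p$, use
\[
\sum_em_i\wedge X_T^e\le\sum_e\sqrt{m_iX_T^e}\le\sqrt{m_iDNT}
\]
to bound it by $CN/h_i+C\sqrt{N\,\bE T/m_i}$. In both cases the bounds decay geometrically in $i$. The proposition follows from \eqref{split} and Minkowski's inequality.
\end{proof}

\section{Sub-linearly edge- and vertex-reinforced random walks}\label{reinf}

\subsection{Growth of the range on general graphs}

\begin{proof}[Proof of Theorem \ref{general}]
For $e=\{x,y\}$ we have $W(X_n^e)=\sum_{k<n}\Delta X_k^e/c_k(e)$. This process has increments in $[0,1]$, and its compensator is $S_n=\ell_n(x)+\ell_n(y)$. Hence $\bE(W(X_T^e)-S_T)^2\le\bE S_T$, and
\[
\bE\sum_eW(X_T^e)^2\le C\,\bE\big(\|\ell_T\|_2^2+\|\ell_T\|_1\big)\le CN^{1+2/d}
\]
by Proposition \ref{ltwo}. Let $n_0\to\infty$.
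\end{proof}

\begin{proof}[Proof of Theorems \ref{edge} and \ref{vertex}]
Put $(\gamma,\beta)=(\alpha,a)$ for ERRW and $(\gamma,\beta)=(2\alpha,a^2)$ for VRRW. In both cases $p=1/(1-\gamma)$.

\medskip
\textbf{Step 1: from local time to the number of steps.} The upper bound in \eqref{poly} gives $c_T(x)\le D\beta\,z(x)^\gamma$, where
\[
z(x)=1+\sum_{e\ni x}X_T^e\ \ \text{(ERRW)},\qquad z(x)=1+X_T^x+\sum_{y\sim x}X_T^y\ \ \text{(VRRW)}.
\]
The support of $\ell_T$ has at most $T$ vertices, so the sum of $z$ over it is at most $CT$. Conductances increase, so H\"older's inequality gives
\[
T\le\sum_xc_T(x)\ell_T(x)\le C\beta\,T^\gamma\|\ell_T\|_p .
\]
That is,
\begin{equation}\label{steps}
T\le C\beta^p\|\ell_T\|_p^p .
\end{equation}

\textbf{Step 2: $p\le2$ or $d=2$.} If $p\le2$, use $\|\ell_T\|_p^p\le N^{1-p/2}\|\ell_T\|_2^p$ and Proposition \ref{ltwo} with $q=2$. If $p>2$ and $d=2$, use that proposition with $q=p$. In either case $\bE T\le C\beta^pN^{1/\nu}$, and Jensen's inequality gives $\bE[T^\nu]\le C\beta^{p\nu}N$. If $d<\infty$ we also get, after letting $n_0\to\infty$,
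\begin{equation}\label{tail}
\bP\big(T_N>C\beta^pN^{1/\nu}\big)\le CN^{-\eta}.
\end{equation}

\textbf{Step 3: $p>2$ and $d>2$.} Now $\gamma>1/2$, and we check the hypothesis of Proposition \ref{lp}. For ERRW it is the lower bound in \eqref{poly}. For VRRW, each traversal of $e=\{x,y\}$ is an arrival at $x$ or a departure from $x$. Hence $1+X_k^x\ge(1+X_k^e)/2$, and likewise for $y$. So $c_k(e)\ge\kappa^22^{-\gamma}(1+X_k^e)^\gamma$.

If $d<\infty$, note that $1/(p\nu)=1/p+1/d$, and put $q=\max(2,p\nu)<p$. By \eqref{steps} and \eqref{sob1},
\[
T^\nu\le C\beta^{p\nu}\sum_e|\nabla\ell_T(e)|^{p\nu}\le C\beta^{p\nu}\big(DN+\|\nabla\ell_T\|_q^q\big).
\]
Proposition \ref{lp} gives $\bE[T^\nu]\le C\beta^{p\nu}N$.

If $d=\infty$, then \eqref{steps}, \eqref{sob1} and Proposition \ref{lp} give
\[
\bE T\le C\beta^p\big(N+\sqrt{N\,\bE T}\big).
\]
So $\bE T\le C\beta^{2p}N$.

\medskip
\textbf{Step 4: the range.} Letting $n_0\to\infty$ proves the moment bounds for $T_N$. Put $t=\delta(n/\beta^p)^\nu$. If $t<1$, the event $\{|R_n|\le t\}$ is empty. Otherwise it equals $\{T_N>n\}$ with $N=\lfloor t\rfloor+1\le2t$, and Markov's inequality bounds its probability by $C\delta$. Taking $\delta=1/(2C)$ gives the bound on $\bE|R_n|$. This proves (a) and (b).

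For (c), apply the Borel--Cantelli lemma with $n=2^i$ and $\delta=i^{-3/2}$, and use that $|R_n|$ is non-decreasing. The last assertion of (c) follows in the same way from \eqref{tail} with $N=2^i$.
\end{proof}

\subsection{Optimality on $\Z^d$}

\begin{proof}[Proof of Proposition \ref{sharp}]
The weights satisfy \eqref{poly} with $\kappa=1/2$, so $T_N<\infty$ almost surely. Take $v_0=0$.

We use Rubin's construction \cite{Davis,Sellke}. Let $\xi_i^e$, $i\ge0$, be independent exponential variables of mean one. The edge $e$ has a clock that runs while the walk sits at one of its endpoints. The edge is traversed for the $(m+1)$th time when this clock reaches $\sum_{i\le m}\xi_i^e/w(i)$. The jump chain is the ERRW. Given the jump chain, the holding times are independent exponentials with means $1/c_k(I_k)$. Let $\tilde\ell_n(x)$ be the time spent at $x$ before the $n$th jump, and write $\tilde\ell=\tilde\ell_{T_N}$ and $\xi^e=\xi_0^e$.

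\medskip
\textbf{Step 1: the gradient freezes once an edge is crossed.} Fix $N$ and $e=\{x,y\}$, and let $\sigma$ be the first $n$ with $X_n^e=1$. We claim that on $\{\sigma\le T_N\}$,
\begin{equation}\label{freeze}
\nabla\tilde\ell(e)-\nabla\tilde\ell_\sigma(e)\longrightarrow0\quad\text{in probability as }a\to\infty .
\end{equation}
Work on $\{\sigma\le T\}$. For $k\ge\sigma$ we have $c_k(e)\ge a$. Hence $|\nabla g_k(e)|$, $|\nabla g_k'(e)|$ and $\langle\rho,G_k\rho\rangle$, where $\rho=\delta_x-\delta_y$, are all at most $1/a$. By \eqref{tv},
\[
\sum_{k=\sigma}^{T-1}|\nabla\Delta A_k(e)|\le\sqrt{DN/a}.
\]
Lemma \ref{noise} with $Q(f)=\nabla f(e)^2$ then gives
\[
\bE\big[\nabla(M_T-M_\sigma)(e)^2;\ \sigma\le T\big]\le a^{-2}+2a^{-1}\big(\bE\|\ell_T\|_1+\sqrt{DN/a}\big).
\]
By Proposition \ref{ltwo}, $\bE\|\ell_T\|_1$ is bounded uniformly in $a$ and $n_0$. So \eqref{dec} proves \eqref{freeze} with $\ell$ in place of $\tilde\ell$. Finally, $c_k(I_k)\ge a$ for $k\ge1$. Replacing the holding times after time $\sigma$ by their conditional means therefore causes an error with second moment at most $a^{-1}\bE\|\ell_{T_N}\|_1$. This proves \eqref{freeze}.

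Only finitely many edges can be crossed by time $T_N$. So, with probability tending to one as $a\to\infty$, all the differences in \eqref{freeze} are at most $1/N$ in absolute value. At the first traversal of $e=\{x,y\}$ we have $\tilde\ell_\sigma(x)+\tilde\ell_\sigma(y)=\xi^e$, and an uncrossed edge has $\tilde\ell(x)+\tilde\ell(y)\le\xi^e$. On this event, therefore,
\begin{align}
|\nabla\tilde\ell(e)|&\le\xi^e+1&&\text{for every edge }e,\label{lip}\\
\tilde\ell(x)-\tilde\ell(y)&\ge\xi^e-1/N&&\text{if }y\text{ is first entered through }e=\{x,y\}.\label{slope}
\end{align}

\textbf{Step 2: counting traversals.} Let $L=\lfloor(N^{1/d}-1)/2\rfloor$ and $r=\lfloor L/(36d)\rfloor$, and let $B_r$ be the ball of radius $r$ around $0$. With probability tending to one as $N\to\infty$, the following hold:
\begin{itemize}
\item every self-avoiding path of $L$ edges from $0$ has $\sum\xi^e\ge6r$;
\item every vertex of $B_r$ is joined to $0$ by a path of at most $r$ edges with $\sum\xi^e\le2r$;
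\item $\xi^e\le r$ for every edge of $B_r$.
\end{itemize}
Indeed, the first fails with probability at most $(2d)^L(6r)^L/L!\le(\mathrm e/3)^L$, and the others with probability at most $Cr^d\exp(-cr)$. These events do not involve $a$.

The set $R_{T_N}$ contains a vertex at distance at least $L$ from $0$. Its path of first-entry edges is self-avoiding and has between $L$ and $N$ edges. Summing \eqref{slope} along it gives $\tilde\ell(0)\ge6r-1$. By \eqref{lip}, $\tilde\ell\ge2r$ on $B_r$ once $r\ge1$. So the clock of each edge of $B_r$ has reached at least $4r$, of which at most $r$ was spent waiting for the first traversal.

Let $m=\lfloor((1-\alpha)ar)^p\rfloor$. The sum $\sum_{i=1}^m\xi_i^e/(ai^\alpha)$ has mean at most $r$ and variance at most $r/a$. Hence, with probability tending to one as $a\to\infty$, it is at most $3r$ for every edge of $B_r$. Each of these edges is then traversed at least $m$ times, and
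\[
T_N\ge c\,r^d(ar)^p\ge c\,a^pN^{1+p/d}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{sobolev}
Assume \eqref{iso}. Let $q\ge2$ and $1/q_*=1/q+1/d$. Every finitely supported $f$ satisfies
\begin{equation}\label{sob1}
\|f\|_q\le C\|\nabla f\|_{q_*}.
\end{equation}
If $q_*\le2$ and $f$ is supported on at most $N$ vertices, then
\begin{equation}\label{sob2}
\|f\|_q\le CN^{1/q+1/d-1/2}\,\|\nabla f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For finitely supported $h\ge0$, Minkowski's inequality and \eqref{iso} give
\[
\|h\|_{1/(1-1/d)}\le\int_0^\infty|\{h>s\}|^{1-1/d}\,ds\le\iota^{-1}\int_0^\infty|\partial\{h>s\}|\,ds=\iota^{-1}\|\nabla h\|_1 .
\]
Take $h=|f|^t$ with $t=q(1-1/d)\ge1$. On an edge $\{x,y\}$ we have $|\nabla h|\le t(|f(x)|^{t-1}+|f(y)|^{t-1})|\nabla f|$. Since $(t-1)/q+1/q_*=1$, H\"older's inequality gives $\|f\|_q^t\le C\|f\|_q^{t-1}\|\nabla f\|_{q_*}$, which is \eqref{sob1}. For \eqref{sob2}, apply H\"older's inequality on the at most $DN$ edges where $\nabla f\ne0$.
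\end{proof}

\begin{lemma}\label{bmo}
Let $(S_k)_{k\le n}$ be a real martingale with $S_0=0$. Suppose that $|\Delta S_k|\le v$ and $\bE[(S_n-S_k)^2\mid\FF_k]\le v^2$ for all $k$. Then $\bP(\max_k|S_k|\ge3iv)\le4^{-i}$ for every integer $i\ge1$.
\end{lemma}

\begin{proof}
Mark the successive times at which $S$ first differs by at least $2v$ from its value at the previous mark, starting from time $0$. By Kolmogorov's inequality, each new mark occurs with conditional probability at most $1/4$. Between consecutive marks $S$ moves by less than $3v$. So $\max_k|S_k|\ge3iv$ requires at least $i$ marks.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACK} O. Angel, N. Crawford and G. Kozma. Localization for linearly edge reinforced random walks. \emph{Duke Math. J.} 163 (2014).
\bibitem{Beffara} V. Beffara. Habilitation thesis, 2011.
\bibitem{BP} A. Bou-Rabee and Y. Peres. Once-reinforced random walk on $\Z^d$ has range exponent at least $d/(d+1)$. arXiv:2610.00090 (2026).
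\bibitem{CK} J. Chen and G. Kozma. Vertex-reinforced random walk on $\Z$ with sub-square-root weights is recurrent. \emph{C. R. Math. Acad. Sci. Paris} 352 (2014).
\bibitem{CoT} A. Collevecchio and P. Tarr\`es. Once-reinforced and self-interacting random walks beyond exchangeability. Preprint (2025).
\bibitem{CT} C. Cotar and D. Thacker. Edge- and vertex-reinforced random walks with super-linear reinforcement on infinite graphs. \emph{Ann. Probab.} 45 (2017); arXiv:1509.00807.
\bibitem{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993).
\bibitem{Davis} B. Davis. Reinforced random walk. \emph{Probab. Theory Related Fields} 84 (1990).
\bibitem{EK} D. Elboim and G. Kozma. Once-reinforced random walk in high dimensions. arXiv:2601.17972 (2026).
\bibitem{KSS} D. Kious, B. Schapira and A. Singh. Once reinforced random walk on $\Z\times\Gamma$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
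\bibitem{LP} R. Li and J. Park. Recurrence and transience of random walks in monotonically changing environments. arXiv:2609.28848 (2026).
\bibitem{LT} V. Limic and P. Tarr\`es. Attracting edge and strongly edge reinforced walks. \emph{Ann. Probab.} 35 (2007).
\bibitem{LyP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{Mou} N. A. Moumeni. Recurrence and transience of random walks: non-decreasing conductances and growing domains. arXiv:2611.15999 (2026).
\bibitem{OBHB} A. Ordemann, G. Berkolaiko, S. Havlin and A. Bunde. Swelling-collapse transition of self-attracting walks. \emph{Phys. Rev. E} 61 (2000).
\bibitem{ST} C. Sabot and P. Tarr\`es. Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. \emph{J. Eur. Math. Soc.} 17 (2015).
\bibitem{Sellke} T. Sellke. Reinforced random walk on the $d$-dimensional integer lattice. Technical Report 94-26, Purdue University (1994).
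\bibitem{Singh} A. Singh. Recurrence for vertex-reinforced random walks on $\Z$ with weak reinforcements. arXiv:1401.1034 (2014).
\bibitem{Toth} B. T\'oth. Limit theorems for weakly reinforced random walks on $\Z$. \emph{Studia Sci. Math. Hungar.} 33 (1997).
\end{thebibliography}

\end{document}
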